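# Deciding Equivalence and Continuity at Higher Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simply typed λ-calculus over the real numbers, with arithmetic and conditionals. We prove that program equivalence is decidable at *all* types, and that the set-theoretic model is fully abstract. We also prove that it is decidable whether a program satisfies a natural open logical relation for continuity. These results come from a finite model property: whatever a program observes about unknown higher-order arguments, it can also observe about arguments that perform finitely many tests. In contrast, a single monotonicity hypothesis leads to undecidability.

## 1 Introduction

Loop-free numerical programs are well understood as long as they are first-order. A program built from arithmetic and comparisons computes a semialgebraic function, so Tarski's procedure [21] decides whether it is continuous, or whether it is equivalent to another program. Once programs take functions as arguments, the same questions involve quantifiers over function spaces, and the procedure no longer applies.

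The usual response is to design sound proof methods. *Open logical relations* [1] extend properties such as continuity to higher types. The *open higher-order logic* of Dal Lago, Gavazzo, and Ghyselen [7] turns them into a program logic, interpreted in the full set-theoretic model. Conditionals are the main obstacle in this line of work, since a program can be continuous although its parts are not. They have been handled by proof obligations at the boundary between branches [1, 5], by restricting the domain [7], and, for automatic differentiation, by discarding a null set [14]. None of these methods tells us whether the underlying semantic questions can be decided.

For program equivalence, positive answers are known for weaker calculi. Pure terms are equal over an infinite set exactly when they are βη-convertible [10], and finite models suffice to separate them [20]. There are extensions to algebraic theories [2, 18] and to sums [8, 19]. In the presence of equality tests at the base type, Brown and Smolka [3] decide quantifier-free formulas that contain no λ-abstractions. These results do not cover programs that compare numbers under a λ and pass the resulting function to an unknown functional. Nor can decidability be taken for granted, as it fails for contextual equivalence in finitary PCF [13].

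In this paper we treat such programs, with no restriction on types. Our contributions are as follows.

- We prove a finite model property over every structure whose finite definable sets are uniformly bounded in size (Theorem 5). This includes all o-minimal expansions of the real field.
- For semialgebraic primitives and conditionals, we show that denotational equality coincides with contextual equivalence and is decidable (Theorem 12). To our knowledge, decidability is new even when the only primitive is an equality test.
- For the same calculus, we show that continuity, lifted to higher types by an open logical relation, is decidable (Theorem 13). Monotonicity behaves differently (Proposition 14).

## 2 Testing Higher-Order Programs, Finitely

Let $F$ have type $(\mathsf{Real}\to\mathsf{Real})\to\mathsf{Real}$, and put
$$s_y=\lambda z.\ \mathsf{if}\ z\le y\ \mathsf{then}\ 1\ \mathsf{else}\ 0,\qquad r=\lambda y.\,F\,s_y .$$
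Can we have both $F\,s_0=1$ and $F\,r=0$? In the set-theoretic model we can. Let $F$ return $0$ on the constant function $1$, and return $1$ on every other function.

No program computes this $F$, because a program evaluates its argument at finitely many points. One may try to keep only the points that matter. To tell $r$ from $s_0$ we need a point $y_1>0$. But evaluating $r\,y_1$ calls $F$ on $s_{y_1}$, which must now be told from $r$ at some $y_2>y_1$. The process never ends.

There is nevertheless a finite solution: let $F\,u$ be $1$ if $u\,1=u\,2$, and $0$ otherwise. At the points $1$ and $2$, the functions $s_0,s_1,s_2$ have values $(0,0),(1,0),(1,1)$, while $r$ now has values $(0,1)$. We have *changed* $r$ so that it is easy to recognize.

The general proof exploits the same freedom. Suppose that an argument of $F$ depends on infinitely many calls to $F$. By changing $M$ of the answers we can give it $2^M$ different behaviors, while only polynomially many other arguments must be avoided. If instead it depends on finitely many calls, we can make these calls in advance. The difficulty is that calls are nested, and that two calls may or may not coincide depending on the answers to others. We deal with this by giving arguments canonical names.

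## 3 Preliminaries

We use the calculus of [7] with types $\sigma::=\mathsf{Real}\mid\sigma\to\sigma$. Products and booleans are omitted, as they can be encoded. The constants are the real algebraic numbers. The primitives are finitely many total functions $\mathbb R^n\to\mathbb R$, definable without parameters in the ordered field of reals. They include $+$, $-$, $\times$, and the conditional
$$(a,b,c,d)\mapsto \mathsf{if}\ a<b\ \mathsf{then}\ c\ \mathsf{else}\ d .$$
Conditionals at higher types are defined pointwise. There is no recursion.

We set $[\![\mathsf{Real}]\!]=\mathbb R$, and let $[\![\sigma\to\tau]\!]$ be the set of all functions from $[\![\sigma]\!]$ to $[\![\tau]\!]$. Two closed terms are *contextually equivalent* if they yield the same number in every closed context of type $\mathsf{Real}$.

### 3.1 An Open Logical Relation for Continuity

Open objects depend on a global parameter. We let this parameter range over $\mathbb N$, so that open objects are sequences, applied to each other pointwise.

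**Definition 1.** For an infinite $N\subseteq\mathbb N$, the relation $\sim_N$ on $[\![\sigma]\!]^{\mathbb N}$ is defined as follows.

- At type $\mathsf{Real}$, $u\sim_N v$ if, along $N$, $u_n$ is bounded and $u_n-v_n\to0$.
- At function types, $f\sim_N g$ if $u\sim_N v$ implies $fu\sim_N gv$.

A closed term $t$ is *hereditarily continuous* if the constant sequence $[\![t]\!]$ is related to itself by $\sim_{\mathbb N}$.

At first-order types this is ordinary continuity. By the fundamental lemma of logical relations, every first-order program assembled from hereditarily continuous terms is continuous. As usual, each $\sim_N$ is a partial equivalence relation.

**Lemma 2.** If $N'\setminus N$ is finite, then $u\sim_N v$ implies $u\sim_{N'}v$.

*Proof.* Let $u^N$ agree with $u$ on $N$ and be the zero function elsewhere. We prove the lemma by induction on types, together with the claim that $u\sim_Nv$ implies $u^N\sim_{\mathbb N}v^N$. Both are clear at $\mathsf{Real}$.

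Let $f\sim_Ng$, and let $\bar u,\bar v$ be full lists of arguments. If $\bar u\sim_{N'}\bar v$, then $\bar u^{N'}\sim_N\bar v^{N'}$ by induction. Applying $f$ and $g$ and restricting to $N'$ gives $f\bar u\sim_{N'}g\bar v$. If $\bar u\sim_{\mathbb N}\bar v$, then $\bar u\sim_N\bar v$ by induction, so $f^N\bar u\sim_{\mathbb N}g^N\bar v$. ∎

### 3.2 Uniformly Finite Structures

Let $\mathfrak M$ be a first-order structure in a countable language. *Definable* means definable without parameters in $\mathfrak M^{\mathrm{eq}}$, so we may form quotients by definable equivalence relations. In particular, the subsets of size at most $k$ of a definable set form a definable set. We call $\mathfrak M$ *uniformly finite* if, in every definable family of sets, the finite members have bounded size. In that case, "there are infinitely many" preserves definability. Uniform finiteness depends only on the theory of $\mathfrak M$.

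A *real closed valued field* is a real closed field $K$ with a proper convex subring $O$, whose maximal ideal we denote by $\mathfrak m$. An example is a nonprincipal ultrapower of $\mathbb R$ with its ring of finite elements. We use two known facts. The theory of these fields is complete and decidable [6]. Every subset of $K$ definable with parameters is a Boolean combination of intervals and *balls* $a+cO$ or $a+c\mathfrak m$, where $c=0$ is allowed [11].

**Lemma 3.** O-minimal expansions of the real field and real closed valued fields are uniformly finite.

*Proof.* We must bound the number of classes, when finite, in a definable family of equivalence relations on $K^n$. As in Johnson's criterion [12], it suffices to treat $n=1$. Indeed, by that case, each line $\{x\}\times K$ meets boundedly many classes. Identify $x,x'\in K^{n-1}$ when their lines meet the same classes, and apply induction to this relation.

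For $n=1$, split the classes into convex components. It is enough to bound the number of boundaries between components. In the o-minimal case these form a finite definable subset of the line, whose size is uniformly bounded.

In the valued case, compactness bounds the number of convex components in any definable family of subsets of $K$. Every boundary is an edge of a ball. Distinct balls have distinct upper edges and distinct lower edges. So the balls with an edge at a boundary form a finite, uniformly definable set.

The elements $c>0$ occurring in these balls form a set with one convex component for each radius, since the value group is dense. Thus the number of radii is bounded. For a fixed radius and kind of ball, the union of the balls has one convex component for each ball, since infinitely many translates lie between any two of them. This bounds the number of balls. ∎

### 3.3 Expressions

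Fix a uniformly finite $\mathfrak M$, a definable ring $D$ of characteristic zero, and a nonempty definable set $P$ of *probes*.

**Definition 4.** *Expressions* are built from variables ranging over definable sets, from definable functions, and from the construct $F(\lambda p.e)$, where $p$ ranges over $P$ and $e$ has values in $D$. The symbol $F$ denotes an arbitrary functional $D^P\to D$.

A functional is *finite* if $F(g)=T(g|_Y)$ for a finite $Y\subseteq P$ and a function $T:D^Y\to D$ that vanishes outside a finite set.

Finitely many functionals can be merged into one, by taking the disjoint union of their probe sets and adding a probe that carries an integer tag. Our results therefore also apply to expressions with several functionals.

## 4 The Finite Model Property

This section is devoted to the following result.

**Theorem 5.** For every expression, every assignment to its variables, and every functional $F$, some finite functional gives the expression the same value as $F$.

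We first replace $F$ by an oracle whose entries can be chosen independently. We then show that every finite part of an oracle comes from a finite functional. Uniform finiteness plays a role similar to the one it has in generic expansions of first-order theories [4, 22].

### 4.1 Oracles and Templates

In Section 4.2 we construct a set of *atoms*. It is a disjoint union of countably many definable sets, called *sorts*. Each atom has a nonempty set of possible values, and on each sort these sets form a definable family. An *oracle* gives each atom a value. A *condition* is a finite part of an oracle.

A *procedure* $q(b,\alpha)$ takes an input $b$ from a definable set and consults an oracle $\alpha$ for a fixed number of rounds. In each round it queries a set of atoms of bounded size, drawn from finitely many sorts. The queries and the output are definable functions of $b$ and the previous answers. The *depth* of $q$ is the bound on the total number of atoms queried. Procedures are closed under composition.

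A *template* is a $D$-valued function $u(p,\alpha)=q(b,p,\alpha)$, where $p\in P$, $q$ is a procedure, and $b$ is fixed. Varying $b$ gives a *family* of templates. We write $u|\pi$ for the template that answers queries from the condition $\pi$ whenever it can. We write $u\equiv_\alpha v$ if $u|\pi=v|\pi$ for some condition $\pi\subseteq\alpha$. This is an equivalence relation compatible with addition, and it implies $u(\cdot,\alpha)=v(\cdot,\alpha)$.

Let $I$ be a nonempty finite set of atoms, and let $\mu,\nu$ be conditions with domain $I$. For an oracle $\beta$ and $J\subseteq I$, let $\beta_J$ agree with $\mu$ on $J$, with $\nu$ on $I\setminus J$, and with $\beta$ elsewhere. Put
$$\Delta_{\mu\nu}u(p,\beta)=\sum_{J\subseteq I}(-1)^{|J|}\,u(p,\beta_J).$$
We call $I$ an *interaction* of $u$ if some such sum is nonzero. The *degree* of $u$ is the largest size of an interaction, or $0$ if there is none. We say that $u$ *depends on* an atom $a$ if $\{a\}$ is an interaction. Every atom of an interaction is one on which $u$ depends.

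We use the following elementary facts.

- **(F1)** The degree is at most the depth. This is the usual degree bound for decision trees [16]: if $|I|$ exceeds the depth, each run leaves an atom of $I$ unread, and its contributions cancel.
- **(F2)** An interaction of $u\pm v$ is an interaction of $u$ or of $v$. Fixing the answers on a set $S$ of atoms leaves only interactions of $u$ that are disjoint from $S$.
- **(F3)** If no interaction of $u$ strictly contains $I$, then $\Delta_{\mu\nu}u(p,\beta)$ is independent of $\beta$. Indeed, changing one atom $a\notin I$ changes the sum by an alternating sum over $I\cup\{a\}$, which is zero. Arbitrary changes reduce to finitely many such changes, since the sum reads finitely many atoms. For the same reason, $u$ is determined by the atoms on which it depends.
- **(F4)** On given families, equality of templates and the relation "$I$ is an interaction of $u$" are definable. Indeed, quantifiers over oracles can be replaced by quantifiers over conditions of bounded size.

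A collection of nonempty sets is *thin* if some finite set meets all its members.

**Lemma 6.** Let $(\mathcal I_b)$ be a definable family of collections of nonempty sets of bounded size. Thinness of $\mathcal I_b$ is definable in $b$. When $\mathcal I_b$ is thin, there is a set $Z_b\subseteq\bigcup\mathcal I_b$ of bounded size, definable in $b$, that meets all its members.

*Proof.* Call $C$ a *core* if for every finite $Z$ there is $I\in\mathcal I_b$ with $I\cap Z\subseteq C\subseteq I$. Members of $\mathcal I_b$ are cores, and $\mathcal I_b$ is thin exactly when $\emptyset$ is not a core. Call the minimal cores strictly containing $C$ its *successors*. We claim that $C$ is a core if and only if it belongs to $\mathcal I_b$ or has infinitely many successors.

Suppose that $C\notin\mathcal I_b$ has finitely many successors. Their union $Z$ shows that $C$ is not a core, since every member containing $C$ contains a successor.

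Suppose that $C$ has infinitely many successors. By the sunflower lemma [9], infinitely many of them have a common pairwise intersection $C'\supseteq C$. Given a finite $Z$, one of these meets $Z$ only inside $C'$. It follows that $C'$ is a core, and $C'=C$ by minimality. This proves the claim.

By uniform finiteness and downward induction on size, being a core is definable. In the thin case, take for $Z_b$ the union of the successors of $\emptyset$. It is finite, hence of bounded size. ∎

For $d\ge1$ and templates of degree at most $d$, write $u\simeq_d v$ if the interactions of $u-v$ of size $d$ form a thin collection. By (F2) this is an equivalence relation. By (F4) and Lemma 6 it is definable on given families. Intuitively, the class of $u$ is the leading part of $u$, which no finite set of answers can alter.

### 4.2 Normal Forms

There are two kinds of atoms.

- A *call atom* is a template, and its possible values are the elements of $D$. It stands for a call to $F$. The *rank* of a template is the least $j\ge1$ such that it depends only on atoms of rank less than $j$.
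- A *choice atom* has rank $0$. It is a $\simeq_d$-class, tagged with $d$, and its possible values are representatives of this class. These atoms are needed because $\mathfrak M$ may lack definable choice.

For $j\ge1$, let $u^{<j}$ be obtained from $u$ by answering $0$ to all queries of rank at least $j$. If $u$ has rank $j$, then $u=u^{<j}$. Thus $u$ can be evaluated by querying only atoms of smaller rank, and we always evaluate it in this way.

We construct the sorts in countably many steps, starting from none. Each step treats one family of templates over the sorts already built, as follows.

1. Enlarge the family so that it is closed under the operations $u\mapsto u^{<j}$. Only finitely many $j$ matter.
2. Add a sort of call atoms, consisting of the templates of the family that are not yet atoms.
3. For each $d$ from $1$ to the depth, add a sort of choice atoms. It consists of the $\simeq_d$-classes, other than that of $0$, that meet this family and no earlier one. The values of such an atom are the parameters $b$ of the members of the family that lie in the class and have least rank among those members.

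These sets are definable, and rank is a definable function with finitely many values on each sort. Since the language is countable, we can arrange that every family is eventually treated. In the end, every template is a call atom, and every nonzero class has exactly one choice atom. On any given family, these atoms are definable functions of the parameter, with values in finitely many sorts.

**Lemma 7.** Let the template $w$ be given by a value of the choice atom of a $\simeq_d$-class. Then $w$ has least rank in the whole class. If this rank is $j\ge2$, then the interactions of $w$ of size $d$ that contain an atom of rank $j-1$ are not thin.

*Proof.* Suppose that $v\simeq_dw$ has rank $i$. Then $w^{<i}-v=(w-v)^{<i}$, so $w^{<i}\simeq_dv$ by (F2). As $w^{<i}$ belongs to the same family as $w$, the rank of $w$ is at most $i$.

By (F3), every interaction of $w-w^{<j-1}$ of size $d$ contains an atom of rank $j-1$, and it is then an interaction of $w$. If these interactions were thin, $w^{<j-1}$ would be a member of the class of smaller rank. ∎

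We can now define the *normal form* $\mathrm{nf}(u,\alpha)$ of a template $u$ of degree at most $k$. Put $u_k=u$. For $d=k,\dots,1$, do the following.

- If $u_d\simeq_d0$, put $w_d=0$. Otherwise obtain $w_d$ by querying the choice atom of the class of $u_d$.
- The interactions of $u_d-w_d$ of size $d$ are thin. Query the set given by Lemma 6, obtaining a condition $\pi\subseteq\alpha$, and put $u_{d-1}=(u_d-w_d)|\pi$.

By (F2), $u_{d-1}$ has degree at most $d-1$. Finally, put $w_0=u_0$ and
$$\mathrm{nf}(u,\alpha)=w_k+\dots+w_0 .$$
Increasing $k$ does not change the result. A call atom $a$ is *normal at $\alpha$* if $\mathrm{nf}(a,\alpha)=a$.

**Proposition 8.**

1. On each family, $\mathrm{nf}$ is computed by a procedure. On a template of rank $j$, it queries only atoms of rank less than $j$.
2. We have $\mathrm{nf}(u,\alpha)\equiv_\alpha u$, and $u\equiv_\alpha v$ implies $\mathrm{nf}(u,\alpha)=\mathrm{nf}(v,\alpha)$. Consequently, normal forms are normal, and distinct normal atoms are inequivalent.
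3. Let $a$ have rank $j\ge2$ and be normal at some oracle. Among the interactions of $a$ that contain an atom of rank $j-1$, those of maximum size are not thin.

*Proof.* (1) Each $u_d$ ranges over a fixed family, so each step is a procedure. By Lemma 7, all $u_d$ and $w_d$ have rank at most $j$. Apart from choice atoms, we query only atoms on which some $u_d-w_d$ depends.

(2) The first assertion follows from $u_d\equiv_\alpha w_d+u_{d-1}$. For the second, assume inductively that $u_d\equiv_\alpha v_d$, say $(u_d-v_d)|\pi=0$. By (F3), every interaction of $u_d-v_d$ of size $d$ meets the domain of $\pi$. Thus $u_d\simeq_dv_d$, both computations select the same $w_d$, and $u_{d-1}\equiv_\alpha v_{d-1}$. In the end, $u_0$ and $v_0$ are equivalent and independent of the oracle, hence equal.

(3) Normalize $a$ to obtain $a=\sum_ew_e$, where every summand has rank at most $j$. Let $d$ be largest such that $w_d$ has rank $j$. Then $d\ge1$, since $w_0$ has rank $1$. The summands with $e>d$ depend on no atom of rank $j-1$, and those with $e<d$ have degree less than $d$. So $a$ and $w_d$ have the same interactions of size at least $d$ containing an atom of rank $j-1$. Now apply Lemma 7. ∎

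### 4.3 Going Back to Functionals

An oracle $\alpha$ is *coherent with $F$* if
$$\alpha(a)=F\big(a(\cdot,\alpha)\big)\quad\text{for every call atom $a$ that is normal at $\alpha$.}$$
Both the normality of $a$ and the function $a(\cdot,\alpha)$ are determined by atoms of smaller rank. Therefore, given $F$ and any oracle $\beta$, recursion on rank yields an oracle $\alpha$ that is coherent with $F$ and agrees with $\beta$ except at the call atoms normal at $\alpha$. We call it the *correction* of $\beta$ by $F$.

**Lemma 9.** For every expression $e(\bar x)$ there is a procedure $\hat e$ such that $\hat e(\bar x,\alpha)$ is the value of $e(\bar x)$ under $F$, whenever $\alpha$ is coherent with $F$.

*Proof.* We use induction on $e$. Variables and definable functions are immediate. For $e=F(\lambda p.e')$, let $u$ be the template $(p,\alpha)\mapsto\hat e'(\bar x,p,\alpha)$. The procedure computes $a=\mathrm{nf}(u,\alpha)$ and returns $\alpha(a)$. By Proposition 8, $a$ is normal and $a(\cdot,\alpha)=u(\cdot,\alpha)$. ∎

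The next lemma provides the freedom described in Section 2. A *switch* is an atom that is left unassigned for the moment, together with two candidate values. A condition *determines* a computation if it answers all its queries.

**Lemma 10.** Let $B$ be a finite set of call atoms of rank $j\ge2$, each normal at some oracle and evaluated with depth at most $k$. Let $\pi$ be a condition and $M\ge1$. For $a\in B$ and $1\le i\le M$, there are probes $p_{a,i}$ and distinct switches $s_{a,i}$ of rank $j-1$, outside the domain of $\pi$, with the following property.

We can extend $\pi$ by at most $3kM|B|$ other atoms, of rank less than $j$, so that setting $s_{a,i}$ determines $a(p_{a,i},\cdot)$, and the two settings give different results.

*Proof.* Fix an oracle $\beta\supseteq\pi$ and a large $L$. By Proposition 8(3), choose for each $a\in B$ a list of $ML$ interactions of maximum size among those containing an atom of rank $j-1$. We can take all the chosen interactions to be disjoint from each other and from the domain of $\pi$.

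Let $I$ be one of the interactions chosen for $a$, and let $s\in I$ have rank $j-1$. By (F3), some $\Delta_{\mu\nu}a(p,\beta)$ is nonzero. Hence two oracles that agree with $\beta$ outside $I$, and differ only at $s$, give different values to $a(p,\cdot)$. Let $Q_I$ be the set of at most $2k$ atoms queried in these two runs.

Give each pair $(a,i)$ its own pool of $L$ interactions, and pick one from each pool independently at random. For two different pools, the probability that $Q_I$ meets the other selected interaction $I'$ is at most $2k/L$. For large $L$, there is therefore a selection with no such meeting.

For each selected $I$, use $p$ as the probe and $s$ as the switch. Assign $(I\cup Q_I)\setminus\{s\}$ as in the two runs. These assignments are compatible with each other and with $\pi$, since they agree with $\beta$ wherever they overlap. ∎

**Proposition 11.** For every condition $\pi$, there are a functional $F'$ that reads its argument on a fixed finite set of probes and an oracle $\alpha\supseteq\pi$ coherent with $F'$.

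*Proof.* Let $h\ge1$ bound the ranks in $\pi$. Evaluating or normalizing the atoms of one sort involves finitely many sorts, and only atoms of smaller rank. Iterating this $h$ times from the sorts of $\pi$ gives finitely many sorts, which contain all the atoms used below. Let $k$ bound the depth of evaluation and normalization on them. Fix a large $M$, noting that $h$ and $k$ do not depend on it.

*Collecting probes.* We extend $\pi$ in stages $j=h,\dots,1$. At the start of stage $j$, all switches have rank at least $j$. Let $A_j$ be the set of atoms of rank $j$ that are assigned or are switches. The stage assigns only atoms of rank less than $j$.

- (a) Extend $\pi$ to determine the normal form of each member of $A_j$. Let $B_j\subseteq A_j$ be the set of normal ones.
- (b) For each pair of distinct $a,a'\in B_j$, Proposition 8(2) gives $a|\pi\ne a'|\pi$. Record a probe $p$ and extend $\pi$ so that it determines different values for $a(p,\cdot)$ and $a'(p,\cdot)$.
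- (c) If $j\ge2$, apply Lemma 10 to $B_j$, and record its probes and switches.
- (d) Let $Y_j$ be the set of all probes recorded so far. For $a\in B_j$ and $p\in Y_j$, extend $\pi$ so that $a(p,\cdot)$ is determined under every setting of the switches. To do so, run the evaluation, following both values at each switch and assigning any other new atom arbitrarily. This adds at most $k2^k$ atoms for each pair $(a,p)$.

If a stage starts with at most $n\ge1$ atoms and probes, it ends with $O(Mn^3)$ of them, with a constant depending only on $k$. The final number is thus bounded by a polynomial in $M$. We take $M$ so large that this number is less than $2^M$.

*Setting the switches.* For $a\in B_j$, let $g_a\in D^{Y_j}$ list the values of $a$ on $Y_j$. It depends only on switches of rank less than $j$. Note that $Y_j\subseteq Y_i$ for $i<j$.

We proceed through $j=2,\dots,h$, setting the switches of rank $j-1$. At step $j$, the vectors $g_{a'}$ for $a'\in B_i$ with $i<j$ are already fixed. The switches of $a\in B_j$ give $2^M$ different vectors on the probes $p_{a,1},\dots,p_{a,M}$, whatever the other switches do. We can therefore set them so that $g_a\ne g_{a'}|_{Y_j}$ for all these $a'$. Let $\pi'$ be the resulting condition.

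*Defining the functional.* Put
$$F'(g)=\pi'(a)\quad\text{if }a\in B_j\text{ and }g|_{Y_j}=g_a,$$
and $F'(g)=0$ if there is no such $a$. The cases are mutually exclusive, by (b) for equal ranks and by the choice of switches for different ranks.

Let $\alpha$ be the correction by $F'$ of an oracle extending $\pi'$. We show $\alpha\supseteq\pi'$ by induction on rank. Choice atoms are not corrected. An atom $a$ of rank $j\ge1$ in the domain of $\pi'$ belongs to $A_j$. By (a) and induction, it is normal at $\alpha$ exactly when $a\in B_j$. If $a\notin B_j$, it is not corrected. If $a\in B_j$, then $a(\cdot,\alpha)|_{Y_j}=g_a$ by (d) and induction, so $\alpha(a)=\pi'(a)$. ∎

*Proof of Theorem 5.* Take an oracle coherent with $F$, and let $\pi$ record the answers read by $\hat e$ on the given assignment. By Proposition 11 and Lemma 9, $e$ has the same value under a functional $F'(g)=T(g|_Y)$ with $Y$ finite. Evaluating $e$ under $F'$ reads finitely many entries of $T$. Replace all other entries by $0$. ∎

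Call a $D$-valued expression *satisfiable* if it has value $0$ for some functional and some assignment.

**Corollary 5′.** Satisfiability is the same in all models of the theory of $\mathfrak M$. If this theory is decidable, so is satisfiability.

*Proof.* Satisfiability by a finite functional with at most $n$ probes and $n$ nonzero entries is expressed by a first-order sentence $\varphi_n$. By Theorem 5, in each model of the theory, $e$ is satisfiable exactly when some $\varphi_n$ holds. This proves the first assertion. It also makes satisfiability semidecidable when the theory is decidable.

For the complement, replace each subexpression $c(\bar x)=F(\lambda p.e_c)$ by $f_c(\bar x)$, with $f_c$ a fresh function symbol. Write $e^\flat$ for the result of this replacement in $e$. For all pairs $c,c'$, including $c=c'$, take the axiom
$$\forall\bar x\,\bar x'.\ \big(\forall p.\ e_c^\flat(\bar x,p)=e_{c'}^\flat(\bar x',p)\big)\Rightarrow f_c(\bar x)=f_{c'}(\bar x').$$
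These axioms say precisely that the $f_c$ come from a single functional. So $e$ is unsatisfiable exactly when they are inconsistent with $\exists\bar x.\,e^\flat=0$ and the theory of $\mathfrak M$. This is semidecidable by Gödel's completeness theorem. ∎

## 5 The Finite Model Property at Work

Expressions involve only functionals of one low type. We reach all types by giving higher-order objects numerical *labels*.

Let $t:\mathsf{Real}$ be in β-normal η-long form, with free variables $z_1,\dots,z_m$. Each ground subterm is a constant, a primitive applied to ground terms, or a *call* $z\,u_1\cdots u_n$ with $u_l=\lambda y_1\dots y_{r_l}.t_l$. Let $K$ be a real closed field. For each of the finitely many types $\sigma=\sigma_1\to\dots\to\sigma_n\to\mathsf{Real}$ occurring in the types of the variables, put
$$P_\sigma=\{*\}\sqcup K^{r_1}\sqcup\dots\sqcup K^{r_n},$$
where $r_l$ is the number of arguments of $\sigma_l$. Take a functional $F_\sigma:K^{P_\sigma}\to K$ for each such type.

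We translate $t$ into an expression $t^\circ(F,\bar\imath)$ in which every variable is replaced by a label in $K$. Constants and primitives are unchanged. A call with head $z:\sigma$ becomes $F_\sigma(g)$, where the *profile* $g$ is defined as follows: $g(*)$ is the label of $z$, and $g(l,\bar\jmath)$ is the value of $t_l^\circ$ when $y_1,\dots,y_{r_l}$ have labels $\bar\jmath$.

When $K=\mathbb R$, labels can be decoded. By induction on types, define $E^F_\sigma(i)\in[\![\sigma]\!]$ by $E^F_\sigma(i)\,u_1\cdots u_n=F_\sigma(g)$, where
$$g(*)=i,\qquad g(l,\bar\jmath)=u_l\,E^F(j_1)\cdots E^F(j_{r_l}).$$
Induction on $t$ gives
$$[\![t]\!]\big(E^F(i_1),\dots,E^F(i_m)\big)=t^\circ(F,\bar\imath).\tag{1}$$

### 5.1 Program Equivalence

**Theorem 12.** At every type, two closed terms have the same denotation if and only if they are contextually equivalent. This relation is decidable.

*Proof.* We first show that every value $[\![t]\!](\rho)$ of a ground term has the form $t^\circ(F,\bar\imath)$.

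In countably many steps, build nonempty countable sets $H_\sigma\subseteq[\![\sigma]\!]$ that contain the values of $\rho$ and have the following closure property. Take two argument subterms of $t$ of the same type, and give the free variables of each values in $H$. If the resulting denotations differ, then they differ on arguments from $H$.

Choose surjections $e_\sigma:\mathbb R\to H_\sigma$, and interpret labels through them. Each labelled call now has an actual value and an actual profile, computed in the set-theoretic model. Calls with equal actual profiles have equal heads and equal arguments, hence equal values. Let $F_\sigma$ send each such profile to this value, and all other profiles to $0$. Induction on subterms gives $t^\circ(F,\bar\imath)=[\![t]\!](e(\bar\imath))$, as required.

Now let $u,v$ be closed terms of the same type. Let $t$ be the long normal form of
$$\mathsf{if}\ u\,\bar z=v\,\bar z\ \mathsf{then}\ 1\ \mathsf{else}\ 0 .$$
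By (1) and the preceding argument, $[\![u]\!]\ne[\![v]\!]$ exactly when $t^\circ$ is satisfiable. This is decidable by Lemma 3, Corollary 5′, and Tarski's theorem.

If $t^\circ$ is satisfiable, it is satisfied by finite functionals. Their probes and entries, as well as $\bar\imath$, can be taken algebraic, since the real algebraic numbers form an elementary subfield of $\mathbb R$. The arguments $E^F(i_1),\dots,E^F(i_m)$ are then denoted by closed terms, built from constants and conditionals. Applying $u$ and $v$ to these terms separates them. Conversely, terms with equal denotations are contextually equivalent by compositionality. ∎

In logical terms, validity in the standard model is decidable for Boolean combinations of comparisons between real-valued terms, with arbitrary λ-abstractions and free variables of any type.

The proof also applies to primitives definable in any o-minimal expansion of the real field. Full abstraction then holds with real constants in contexts, and equivalence is decidable whenever the first-order theory is.

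### 5.2 Continuity

Consider the term
$$\lambda F.\lambda x.\ \mathsf{if}\ x<0\ \mathsf{then}\ F(\lambda y.y)\ \mathsf{else}\ F\big(\lambda y.\,y+x\times F(\lambda z.\,y\times z)\big).$$
It is hereditarily continuous, because the functions passed to $F$ in the two branches approach each other at the boundary. We now show that all facts of this kind can be checked mechanically. We describe continuity by infinitesimals, an idea used at higher types by Normann [17].

**Theorem 13.** It is decidable whether a closed term, of any type, is hereditarily continuous.

*Proof.* Write the term as $\lambda\bar z.t$, with $t$ in long normal form. In a real closed valued field $K$, write $a\approx b$ if $a,b\in O$ and $a-b\in\mathfrak m$. Extend $\approx$ to probes by $*\approx*$, and by $(l,\bar\jmath)\approx(l,\bar\jmath')$ when $\bar\jmath\approx\bar\jmath'$ componentwise. For profiles, write $g\approx g'$ if $p\approx p'$ implies $g(p)\approx g'(p')$. All these are partial equivalence relations. A functional is *stable* if it preserves $\approx$.

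**Step 1: parametrizing stable functionals.** For each type $\sigma$, take arbitrary functionals $\Phi,\Psi,W$. Here $\Phi$ and $W$ act on profiles, with values in $K$ and $P_\sigma^2$ respectively. The functional $\Psi$ acts on maps $P_\sigma\to O/\mathfrak m$, with values in $O$.

For a profile $g$, let $\bar g(p)$ be the residue of $g(p)$ if $p\approx p$ and $g(p)\in O$, and let it be $0$ otherwise. With $(p,p')=W(g)$, define
$$G_\sigma(g)=\begin{cases}\Phi(g)&\text{if }p\approx p'\text{ and }g(p)\not\approx g(p'),\\ \Phi(g)&\text{if }\Phi(g)\approx\Psi(\bar g),\\ \Psi(\bar g)&\text{otherwise.}\end{cases}$$

If $g\approx g'$, the first case applies to neither profile, and $\bar g=\bar g'$. Hence $G_\sigma$ is stable.

Conversely, every stable $F_\sigma$ has this form. Take $\Phi=F_\sigma$. Let $W(g)$ witness $g\not\approx g$ whenever possible. For each $\approx$-class of profiles, choose a member $g$ and put $\Psi(\bar g)=F_\sigma(g)$. This is consistent because $\bar g$ determines the class of a self-related $g$.

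The three functionals can be coded by finitely many functionals over $D=K\times O/\mathfrak m$, using definable surjections onto their ranges. Thus
$$\bar\imath\approx\bar\imath'\quad\text{and}\quad t^\circ(G,\bar\imath)\not\approx t^\circ(G,\bar\imath')\tag{2}$$
states that an expression, computable from $t$, has value $0$. By Lemma 3 and Corollary 5′, its satisfiability is decidable and independent of $K$. It remains to show that (2) is satisfiable exactly when the term is not hereditarily continuous.

**Step 2: from a discontinuity to a solution of (2).** Suppose that related sequences of arguments give unrelated results. Say that two real sequences $a,b$ are *apart on $N$* if, along $N$, either $|a_n|\to\infty$ or $|a_n-b_n|$ stays above a positive constant. Real sequences that are unrelated along an infinite set are apart on an infinite subset of it.

We build countable sets $H_\sigma\subseteq[\![\sigma]\!]^{\mathbb N}$, a set of *marked pairs* of their elements, and a decreasing chain of infinite sets $N_s$. Initially, $H$ contains the zero sequences and the given arguments. The pairs of given arguments are marked, and their results are apart on $N_0$.

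We then treat in turn every pair $u,v$ of denotations of argument subterms of the same type, with free variables in $H$. Pairs created along the way are also treated. At step $s$ we do two things.

- We add to $H$ arguments $\bar y$ such that $u_n\bar y_n\ne v_n\bar y_n$ whenever $u_n\ne v_n$.
- If $u\not\sim_{N_s}v$, we choose $\bar y\sim_{N_s}\bar y'$ and an infinite $N_{s+1}\subseteq N_s$ on which $u\bar y$ and $v\bar y'$ are apart. We add and mark the pairs of components of $\bar y,\bar y'$. Otherwise, $N_{s+1}=N_s$.

Take an infinite $N$ such that every $N\setminus N_s$ is finite. By Lemma 2, all marked pairs are related by $\sim_N$. Let $U$ be a nonprincipal ultrafilter containing $N$, and let $K=\mathbb R^{\mathbb N}/U$.

Choose surjections $e_\sigma:K\to H_\sigma$ such that $i\approx i'$ implies $e(i)\sim_Ne(i')$, and such that each marked pair has a pair of $\approx$-related labels. To do so, map one residue class onto each marked pair, the rest of $O$ to the zero sequence, and $K\setminus O$ onto $H_\sigma$.

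Modulo $U$, every labelled call has an actual value and an actual profile over $K$. By the first clause, equal profiles give equal values. If two profiles are $\approx$-related, then their heads are $\sim_N$-related. By the second clause and Lemma 2, so are their arguments. Their values are therefore $\approx$-related.

Let $F_\sigma$ send each actual profile to the corresponding value. On any other profile, use the value of a related actual profile if there is one, and $0$ otherwise. Then $F_\sigma$ is stable. By induction on subterms, $t^\circ(F,\bar\imath)$ is the class of the sequence $[\![t]\!](e(\bar\imath))$. The labels of the initial marked pairs now satisfy (2).

**Step 3: from a solution of (2) to a discontinuity.** Work in a nonprincipal ultrapower $K=\mathbb R^{\mathbb N}/U$. By Theorem 5, we may assume that $\Phi,\Psi,W$ read finitely many probes and have finite ranges. Let $Y_\sigma$ be a finite set containing these probes and all those returned by $W$.

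Then $G_\sigma$ is a function on $K^{Y_\sigma}$. Relate elements of $K^{Y_\sigma}$ as we related profiles, but using only probes in $Y_\sigma$. The argument of Step 1 shows that $G_\sigma$ preserves this relation.

The two evaluations in (2) use $G_\sigma$ on a finite set $Z_\sigma\subseteq K^{Y_\sigma}$. For a self-related $z\in Z_\sigma$, the standard part of $G_\sigma(z)$ is determined by the standard parts of the coordinates $z(p)$ with $p\approx p$. By interpolation, there is a real polynomial $\psi_\sigma$ in these coordinates such that $\psi_\sigma(z)\approx G_\sigma(z)$ for all such $z$.

Represent the finitely many elements of $K$ involved by real sequences, indexed by a subscript $n$. For $U$-almost all $n$, the points $z_n$ with $z\in Z_\sigma$ are distinct. For these $n$, let $\varphi_{\sigma,n}:\mathbb R^{Y_\sigma}\to\mathbb R$ send $z_n$ to $G_\sigma(z)_n$ and agree with $\psi_\sigma$ elsewhere. For the other $n$, put $\varphi_{\sigma,n}=\psi_\sigma$. Define real functionals by
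$$F_{\sigma,n}(g)=\varphi_{\sigma,n}\big((g(p_n))_{p\in Y_\sigma}\big).$$
By Łoś's theorem, the sequences $t^\circ(F_n,\bar\imath_n)$ and $t^\circ(F_n,\bar\imath'_n)$ represent the two values in (2).

Choose an infinite $N$ along which the points $z_n$ are distinct, and along which each of our finitely many sequences tends to its standard part, or to infinity in absolute value. The two result sequences are then not related by $\sim_N$.

We claim that $E_\sigma^{F_n}(i_n)\sim_NE_\sigma^{F_n}(i'_n)$ for all labels $i\approx i'$ involved. We use induction on $\sigma$. Apply both sides to related arguments, obtaining profiles $g_n,g'_n\in\mathbb R^{Y_\sigma}$. By induction, $g_n(p)\sim_Ng'_n(p')$ whenever $p\approx p'$ in $Y_\sigma$. Hence $\psi_\sigma(g_n)\sim_N\psi_\sigma(g'_n)$.

By symmetry and transitivity, also $g_n(p)\sim_Ng_n(p')$ whenever $p\approx p'$. So if $z\in Z_\sigma$ is not self-related, then $g_n=z_n$ for only finitely many $n\in N$. If $z$ is self-related, then $G_\sigma(z)_n-\psi_\sigma(z_n)\to0$ along $N$. Thus $\varphi_{\sigma,n}(g_n)-\psi_\sigma(g_n)\to0$ along $N$, and likewise for $g'_n$. This proves the claim.

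By (1), the term sends $\sim_N$-related arguments to unrelated results. By Lemma 2, it is not hereditarily continuous. ∎

### 5.3 Monotonicity

Step 1 above turns a continuity hypothesis into a change of variables. The next result shows that no effective analogue exists for monotonicity. We abbreviate three curried real arguments by $\mathsf{Real}^3$. A functional $F$ is *monotone* if $F u\le Fv$ whenever $u\le v$ pointwise.

**Proposition 14.** Given a ground term $t$ with free variables $F:(\mathsf{Real}^3\to\mathsf{Real})\to\mathsf{Real}$ and $x:\mathsf{Real}$, it is undecidable whether $t$ is nondecreasing in $x$ for every monotone $F$.

*Proof.* Represent the configurations of a two-counter machine [15] by triples. Let $c_0$ be the initial configuration. The transition function $\mathrm{next}$ and the halting test are definable with conditionals. Put
$$\begin{aligned}\chi_d&=\lambda c.\ \mathsf{if}\ c=d\ \mathsf{then}\ 0\ \mathsf{else}\ 1,\\ r&=\lambda c.\ \mathsf{if}\ c\text{ is not halting and }F\chi_{\mathrm{next}(c)}\le0\ \mathsf{then}\ 1\ \mathsf{else}\ 0,\\ t&=\mathsf{if}\ r\,c_0=1\text{ and }F\,r>0\ \mathsf{then}\ {-x}\ \mathsf{else}\ 0 .\end{aligned}$$

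Suppose that a monotone $F$ satisfies the guard of $t$. If $r\,c=1$ and $r(\mathrm{next}(c))=0$, then $r\le\chi_{\mathrm{next}(c)}$, so $F\,r\le0$. This is a contradiction. Thus $r$ equals $1$ along the whole run, and the machine does not halt.

Conversely, suppose that the machine does not halt. Let $Fu=1$ if $u\ge1$ at every configuration of the run, and $Fu=0$ otherwise. This $F$ is monotone and satisfies the guard. Hence $t$ has the stated property exactly when the machine halts. ∎

## 6 Conclusion

We have shown that equivalence and hereditary continuity are decidable at all types for recursion-free programs over the reals with conditionals. In particular, the set-theoretic model, on which open higher-order logic is built, makes exactly the distinctions that programs can observe. Both results follow from one finite model property, applied to the real field in the first case and to a valued field in the second.

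Our procedures are not meant to be efficient, and equivalence is already non-elementary for pure terms [23]. Two questions remain open. The first is whether the finite model property holds without uniform finiteness, for instance over the integers. The second is whether the open logical relation for differentiability is decidable. Derivatives impose linear constraints between calls, which the parametrization of Section 5.2 does not capture.
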